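\documentclass[aps,pre,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Critical Phases of Percolation on Recursive Networks: An Exact Criterion and the Role of Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve site--bond percolation on networks grown by replacing edges with random generators. This class contains the Song--Havlin--Makse (SHM) network for every rewiring probability, and it allows loops and non-iterated edges. We prove that the fractal exponent $\psi$ of the largest cluster exists almost surely and is determined by a matrix of order at most three, and that the cluster size exponent is $\tau=1+1/\psi$ whenever $0<\psi<1$. Necessary and sufficient conditions for the nonpercolating, critical, and percolating phases follow. The dichotomy between small-world and fractal SHM networks extends to all tree rules in which every edge is iterated, but it fails in general. Bond percolation has a critical phase on a fractal tree of maximum degree three, has all three phases on a fractal scale-free network, and has a critical phase with continuously varying exponents on subgraphs of the square lattice of any dimension between one and two.
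\end{abstract}

\maketitle

\section{Introduction}

On Euclidean lattices, scale-invariant percolation clusters are associated with a single value of the retention probability $p$. On nonamenable graphs an intermediate phase can occupy a whole interval of $p$~\cite{BS}. In a network of $N$ nodes this {\it critical phase} is recognized by a largest cluster of size $N^{\psi}$ with a nontrivial {\it fractal exponent} $\psi$, and by a power-law cluster size distribution $n(s)\propto s^{-\tau}$~\cite{NH09,HNN}. It also occurs on hierarchical small-world networks~\cite{BCZ,HSN10,NH14}. A basic problem is to identify the structure that produces it.

Wataya and Hasegawa~\cite{WH} addressed this problem on the Song--Havlin--Makse (SHM) tree~\cite{SHM}. They computed the mean size of the root cluster for the two deterministic values $p_G=0,1$ of the rewiring probability. The small-world tree is critical for all $0<p<1$, and the fractal tree is nonpercolating. They studied $0<p_G<1$ by simulation and tested the relation $\tau=1+1/\psi$ by data collapse. They proposed that finite dimensionality excludes a critical phase on trees, considered such a phase unlikely on other finite-dimensional networks, and left open the conditions for it on networks with loops.

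Hasegawa, Wataya, and Nogawa~\cite{HWN} later found a critical phase for {\it site} percolation on the diamond hierarchical lattice, which is finite-dimensional but has unbounded degrees. They attributed it to node removal as opposed to edge removal, and asked what happens for general generators and stochastic networks. On the rigorous side, Alves {\it et al.}~\cite{ABMT} and Neroli~\cite{Neroli}, extending Ref.~\cite{HK}, obtained critical exponents for bond percolation on lattices built from one deterministic generator with every edge iterated. There the transition is a single point. It is also known that the percolation transition need not be sharp on nontransitive graphs of subexponential growth, such as wedges~\cite{CC} and graphs assembled from boxes of $\mathbb Z^2$~\cite{BPT}.

In this study we treat all rules with finitely many random two-root generators, with or without loops and non-iterated edges, under both node and edge removal. We determine the almost sure exponent of the largest cluster and prove $\tau=1+1/\psi$ (Theorem~\ref{t1}). We then classify the phases (Theorem~\ref{t2}). Within this class, the classification answers the questions of Refs.~\cite{WH,HWN}. Finally, we show that finite dimension does not exclude a critical phase in bond percolation, even on bounded-degree trees or on subgraphs of the square lattice (Theorem~\ref{t3}).

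Matrix recursions for the mean root cluster go back to work on particular models~\cite{RbA,HSN10,NH14} and are also used in Refs.~\cite{ABMT,Neroli}. Our main additional step is a bound on all moments, valid at every parameter value, which transfers information from the root cluster to all clusters.

\section{Edge-replacement networks}

A {\it generator} is a finite connected simple graph with two distinct roots A and B. Each of its edges is either {\it active} or {\it frozen}, and at least two are active. Frozen edges are the non-iterated bonds familiar from hierarchical small-world models~\cite{HB,BCZ}. A {\it rule} is a probability distribution on finitely many generators, each of positive probability. We assume that it is invariant under the mirror operation $\mathrm A\leftrightarrow\mathrm B$, as it is when generators are inserted with random orientation. Rules without frozen edges include the models of Refs.~\cite{YF,YY}.

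The network $G_0$ is one active edge AB. We obtain $G_{n+1}$ from $G_n$ by replacing every active edge with an independently drawn generator. Equivalently, $G_{n+1}$ is one random generator whose active edges are replaced by independent copies of $G_n$. We call these copies {\it cells}, and call the nodes of that generator the {\it core}. The core of $G_0$ is $\{\mathrm A,\mathrm B\}$. By iteration, $G_n$ contains cells of every generation $j\le n$, and we count $G_n$ itself as a cell.

Brackets denote averages over both the network and the percolation. The letters $c,C$ denote positive constants independent of $n$ and $s$, and $x\asymp y$ means $cy\le x\le Cy$.

Let $b\ge2$ be the mean number of active edges in a generator, and let $\kappa$ be the mean number at A. Since $2\kappa\le b+1$, we have $\kappa<b$. The number of active edges of $G_n$ is a branching process with mean $b^n$ and bounded offspring numbers that are at least two. Each replacement adds between $1$ and $C$ nodes. Hence the number $N_n$ of nodes satisfies $n^{-1}\ln N_n\to\ln b$ almost surely, and $\av{N_n}/b^n$ has a positive limit. The mean root degree obeys $K_{n+1}=\kappa K_n+\mathrm{const}$, so
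\begin{equation}
K_n=\av{N_n}^{\alpha+o(1)},\qquad \alpha=\frac{\ln\max(\kappa,1)}{\ln b}<1 .
\end{equation}

As in Ref.~\cite{WH}, a network is finite-dimensional if its diameter $D_n$ grows as a power of $N_n$, and $N_n\asymp D_n^{d_{\rm f}}$ defines its dimension. For a single generator, let $\ell$ be the least number of active edges on a path from A to B. The root distance $L_n$ satisfies $\ell L_n\le L_{n+1}\le\ell L_n+C$, and the largest distance from a node to the nearer root increases by at most $CL_n$ in one generation. For $\ell\ge2$ this gives $D_n\asymp\ell^n$ and $d_{\rm f}=\ln b/\ln\ell$.

The SHM network with $m\ge2$ has two generators and no frozen edges. With probability $1-p_G$, the generator is the edge AB with $m$ pendant edges at each root. With probability $p_G$, it is the {\it rewired generator}: a path of three edges from A to B with $m-1$ pendant edges at each root. Thus $b=2m+1$ and $\kappa=m+1-p_G$.

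We retain each edge with probability $p\in(0,1]$ and each non-root node with probability $r\in(0,1]$, independently, and we exclude $p=r=1$. Bond percolation is $r=1$, and site percolation is $p=1$. Let $S_n$ be the size of the largest cluster and $c_n(s)$ the mean number of clusters of size at least $s$. We study
\begin{equation}
\psi=\lim_{n\to\infty}\frac{\ln S_n}{\ln N_n},\qquad
n_{\ge}(s)=\lim_{n\to\infty}\frac{c_n(s)}{\av{N_n}},
\end{equation}
and define $\tau$ by $n_\ge(s)=s^{1-\tau+o(1)}$. The neighbors of a hub alone produce the exponent $\alpha$. Following Refs.~\cite{WH,HWN}, we therefore call the system nonpercolating if $\psi=\alpha$, critical if $\alpha<\psi<1$, and percolating if $\psi=1$. Whether $\psi$ varies within a critical phase will be stated separately in the examples.

\section{Moment recursion approach}

\subsection{Recursion for the root cluster}

Consider percolation on a random generator in which active edges are retained with probability $P$, frozen edges with probability $p$, and non-root nodes with probability $r$. Let $f(P)$ be the probability that the roots are connected. The probability $P_n$ that the roots of $G_n$ are connected satisfies
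\begin{equation}
P_{n+1}=f(P_n),\qquad P_0=p .
\end{equation}
The polynomial $f$ is nondecreasing on $[0,1]$, so $P_n$ converges monotonically to a fixed point $P_*$.

We distinguish three {\it states} of a pair of roots:
\begin{enumerate}
\item one root is a source, and the other is retained;
\item both roots are sources;
\item one root is a source, and the other is removed.
\end{enumerate}
When $r=1$, state 3 is omitted throughout. Let $X_n^{(i)}$ be the number of non-root nodes of $G_n$ connected to a source in state $i$. We have $X^{(3)}_n\le X^{(1)}_n\le X^{(2)}_n$. A node connected to a root is connected to one of the roots by a path that avoids the other. Thus $X^{(2)}_n$ is at most the sum of $X_n^{(3)}$ and its mirror image, and
\begin{equation}
2^{-k}\av{(X_n^{(2)})^k}\le\av{(X_n^{(i)})^k}\le\av{(X_n^{(2)})^k}\qquad(k\ge1).
\label{comp}
\end{equation}

Put the roots of a generator in state $i$. An endpoint of an active edge $e$ is {\it fed} if it is a source or is connected to a source without using $e$. Set $J_e=0$ if neither endpoint is fed. Otherwise let $J_e$ be the state of the two endpoints, with the fed ones regarded as sources. Define
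\begin{equation}
M_{ij}(P)=\Big\langle\sum_{e\ \mathrm{active}}\mathbf 1(J_e=j)\Big\rangle_{\text{state }i},
\qquad \lambda=\text{spectral radius of }M(P_*).
\label{M}
\end{equation}
The entries are polynomials in $P$, $p$, and $r$.

In $G_{n+1}$, regard an active edge of the top generator as retained when its cell connects its two roots. These events are independent and have probability $P_n$. A self-avoiding path from the interior of a cell to a source cannot re-enter the cell after leaving it, because the cell has only two roots. An interior node is therefore connected to a source exactly when it is connected, inside its cell, to a fed endpoint. Hence
\begin{equation}
X^{(i)}_{n+1}=V+\sum_e X^{(J_e)}_{n,e},
\label{rec}
\end{equation}
where $X^{(0)}=0$ and $0\le V\le C$ counts core nodes. Given the generator, the cells are independent, and $J_e$ is independent of the interior of cell $e$.

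\subsection{Moments}

Let $w\ge0$ be a nonzero left eigenvector of $M(P_*)$ with eigenvalue $\lambda$, and put $u_n^{(k)}=\sum_iw_i\av{(X_n^{(i)})^k}$. By Eq.~(\ref{comp}), $u_n^{(k)}\asymp\av{(X_n^{(i)})^k}$ for every $i$, even if some components of $w$ vanish. Averaging Eq.~(\ref{rec}) gives
\begin{equation}
u^{(1)}_{n+1}=\big[\lambda+O(|P_n-P_*|)\big]u^{(1)}_n+v_n,\qquad 0\le v_n\le C,
\label{first}
\end{equation}
and $u_n^{(1)}>0$ for $n\ge1$. We choose a scale $h_n$ as follows.

If $\lambda>1$, Eq.~(\ref{first}) shows that $u^{(1)}_n$ eventually grows geometrically, and then that $u^{(1)}_{n+1}/u^{(1)}_n\to\lambda$. We set $h_0=1$, $h_n=u_n^{(1)}$ for $n\geq1$, and $\Lambda=\lambda$. Multiplying the successive ratios gives $h_n\asymp\lambda^n$ when
\begin{equation}
\sum_n|P_n-P_*|<\infty .
\label{sum}
\end{equation}
Condition~(\ref{sum}) holds, for example, if $f'(P_*)<1$ or if $P_n$ is constant.

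If $\lambda\le1$, we take any $\Lambda\in(1,b)$ and set $h_n=\Lambda^n$. Equation~(\ref{first}) gives $u_n^{(1)}\le Ch_n$.

In both cases we claim that, for every integer $k\geq1$,
\begin{equation}
\av{(X_n^{(i)})^k}\le C_kh_n^k .
\label{mom}
\end{equation}
Assume this for all orders below some $k\ge2$, and expand the $k$th power of Eq.~(\ref{rec}). The terms $(X^{(J_e)}_{n,e})^k$ are averaged by the same matrix $M(P_n)$ as before. Each of the boundedly many other terms is at most a constant times a product of powers, all of order below $k$, of the independent variables $X^{(2)}_{n,e}$. Therefore
\begin{equation}
u^{(k)}_{n+1}\le[\lambda+o(1)]\,u_n^{(k)}+Ch_n^k .
\end{equation}
Since $(h_{n+1}/h_n)^k\to\Lambda^k>\lambda$, the ratio $u_n^{(k)}/h_n^k$ is bounded. This proves Eq.~(\ref{mom}). For $\lambda>1$, the case $k=2$ and the Paley--Zygmund inequality give
\begin{equation}
\Pr(X_n^{(1)}\ge ch_n)\ge c\qquad(n\ge1).
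\label{PZ}
\end{equation}

\subsection{Largest cluster and cluster size distribution}

Let $W_n$ be the size of the core of $G_n$ plus the sum, over its cells of generation $n-1$, of the number of nodes connected inside the cell to a root of the cell. The roots of each cell are regarded as retained in this count. The next lemma uses only the decomposition into a core and independent cells and the growth of $N_n$, so it will apply again in Sec.~\ref{Z2}.

\begin{lemma}\label{lem}
Suppose that $h_n>0$ and $h_{n+1}/h_n\to\Lambda>1$. Consider the following properties.

(a) $\av{W_n^k}\le C_kh_n^k$ for all $k$ and $n$.

(b) For large $n$, with probability at least $c$, $G_n$ contains a connected set of at least $ch_n$ retained non-root nodes.

(c) For large $n$, with probability at least $c$, $G_n$ has a cluster of at least $ch_n$ nodes that contains no root.

\noindent Under (a), $\limsup n^{-1}\ln S_n\le\ln\Lambda$ almost surely. Under (a) and (b), $n^{-1}\ln S_n\to\ln\Lambda$ almost surely. If $\Lambda<b$, then (a) implies that $n_\ge(s)$ exists and is at most $Cb^{-J(s)}$, where $J(s)=\min\{j:h_j\ge s\}$. If (c) also holds, then $n_\ge(s)\asymp b^{-J(s)}$.
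\end{lemma}

{\it Proof.} A cluster that misses the core lies within one cell. Descending through the generations, we assign each cluster to the first cell whose core it meets. The clusters assigned to a cell have total size at most the variable $W$ of that cell. The number of them with size at least $s$ is an integer not exceeding $W/s$, so it is at most $(W/s)^k$ for every $k\ge1$. The mean number of cells of generation $j$ is $b^{n-j}$. Thus, for any integers $k_j\ge1$,
\begin{equation}
\Pr(S_n\ge s)\le c_n(s)\le\sum_{j=0}^nb^{n-j}C_{k_j}(h_j/s)^{k_j}.
\label{count}
\end{equation}
Take $s=e^{\epsilon n}h_n$ and $k_j=k$ with $k\epsilon>\ln b$. The right-hand side is at most $Cb^ne^{-k\epsilon n}$, and the Borel--Cantelli lemma gives the upper bound on $S_n$.

There are at least $2^{\lfloor\sqrt n\rfloor}$ cells of generation $n-\lfloor\sqrt n\rfloor$, and the events in (b) are independent for different cells. The probability that all of them fail is summable in $n$. This gives $S_n\ge\Lambda^{n-o(n)}$ almost surely.

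Now let $\Lambda<b$. A cluster of a cell that contains no root of the cell is also a cluster of $G_{n+1}$. All other clusters of $G_{n+1}$ consist of nodes counted by $W_{n+1}$. Hence $|c_{n+1}(s)-bc_n(s)|\le\av{W_{n+1}}+2b\le Ch_n$. It follows that $c_n(s)/b^n$ converges, so $n_\ge(s)$ exists.

Write $J=J(s)$, so that $h_J\asymp s$. Choose $1<\Lambda_-<\Lambda<\Lambda_+<b$ and $k$ with $\Lambda_-^k>b$. We have $h_j\le Cs\Lambda_-^{j-J}$ for $j\le J$ and $h_j\le Cs\Lambda_+^{j-J}$ for $j>J$. Use $k_j=k$ in the first range and $k_j=1$ in the second. Equation~(\ref{count}) becomes
\[
b^{-n}c_n(s)\le Cb^{-J}\Big[\sum_{j\le J}(b/\Lambda_-^k)^{J-j}+\sum_{j>J}(\Lambda_+/b)^{j-J}\Big]\le Cb^{-J}.
\]
Finally, choose a constant $j_0$ so large that $ch_{J+j_0}\ge s$. By (c), the cells of generation $J+j_0$ supply on average at least $cb^{n-J-j_0}$ distinct clusters of size at least $s$. \hfill$\square$

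\medskip
Property (a) follows from Eq.~(\ref{mom}). To check (b), note that with positive probability $G_2$ has an {\it interior} active edge, meaning one with no root as an endpoint. Indeed, a generator has an active edge other than AB. If that edge touches a root, the generator that replaces it can be oriented so that one of its active edges avoids that root. For $\lambda>1$, property (b) follows by retaining the endpoints of an interior edge and applying Eq.~(\ref{PZ}) to the cell on that edge.

For (c) we must cut a cell off from the roots. Call a rule {\it tied} if, in every generator, every active edge can be reached from a root along active edges. We claim that, unless
\begin{equation}
r=1,\qquad P_*=1,\qquad\text{and the rule is tied},
\label{perc}
\end{equation}
there are $t\geq1$ and $\delta>0$ with the following property. For every $n$, with probability at least $\delta$, a designated cell of generation $n$ in $G_{n+t}$ has both of its roots retained, and neither is connected to A or B outside that cell. There are three cases.
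\begin{itemize}
\item If $r<1$, take an interior edge of $G_2$ and remove its endpoints. Use an interior edge of the copy of $G_2$ that replaces it, so that $t=4$.
\item If $r=1$ and $P_*<1$, then $p<1$ and $\sup_nP_n<1$. Use an interior edge of $G_2$. Remove the frozen edges of $G_2$, and require every other cell on $G_2$ to leave its roots disconnected.
\item If $r=1$ and the rule is not tied, use an active edge that cannot be reached along active edges, and remove the frozen edges of its generator.
\end{itemize}
In each case the event is independent of the interior of the designated cell. Equation~(\ref{PZ}) therefore gives (c) when $\lambda>1$. Moreover,
\begin{equation}
\av{X^{(2)}_{n+t}}\le(b^t-\delta)\av{X^{(2)}_n}+C,
\end{equation}
so $\lambda<b$.

Conversely, suppose that condition~(\ref{perc}) holds. Then $f(1)=1$ and $p<1$, so the roots of every generator are joined by a path of active edges. At $P=1$ every active edge has a fed endpoint in both states. Both rows of $M(1)$ sum to $b$, and $\lambda=b$.

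We now apply Lemma~\ref{lem}, letting $\Lambda\downarrow1$ when $\lambda\le1$.

\begin{theorem}\label{t1}
For every rule and all admissible $(p,r)$, almost surely
\begin{equation}
\lim_{n\to\infty}\frac{\ln S_n}{\ln N_n}=\psi=\frac{\ln\max(\lambda,1)}{\ln b},
\end{equation}
and the mean size of the root cluster has the same exponent. If $0<\psi<1$, then
\begin{equation}
n_\ge(s)=s^{-1/\psi+o(1)},\qquad\text{that is,}\qquad\tau=1+1/\psi .
\end{equation}
If in addition condition~(\ref{sum}) holds, then $n_\ge(s)\asymp s^{-1/\psi}$. If $\psi=0$, then $n_\ge(s)$ decays faster than any power.
\end{theorem}

\subsection{Classification of the phases}

It remains to compare $\lambda$ with $\kappa$. Let $z=(1,2,1)^{\mathsf T}$, or $z=(1,2)^{\mathsf T}$ if $r=1$. Then $(Mz)_i$ is the mean number of pairs consisting of an active edge and a fed endpoint of it. Counting only the sources gives $Mz\ge\kappa z$.

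Suppose that $P_*=0$. Then $f(0)=0$, so no generator has a frozen path from A to B. Consequently $M(0)z=\varphi z$, where
\begin{equation}
\varphi=\Big\langle\sum_v k_{\rm act}(v)\,\mathbf 1(v\text{ is connected to A using only frozen edges})\Big\rangle .
\label{phi}
\end{equation}
Here $k_{\rm act}(v)$ is the number of active edges at $v$, and the term $v=\mathrm A$ contributes $\kappa$. Since $z$ is positive, $\lambda=\varphi$.

Suppose that $P_*>0$. Every path of a generator is then retained with positive probability. Take an active edge $e$ with a non-root endpoint $v$. If $v$ can be joined to a root without using $e$, then, by mirror symmetry, every row of $Mz\ge\kappa z$ is strict.

Otherwise $e$ is a bridge, and its other endpoint $v'$ is joined to both roots without using $e$. Choosing the orientation with $v'\ne\mathrm A$ shows that row 1 is strict. The edge $e$ also gives $M_{21}>0$, and it gives $M_{31}>0$ in an orientation where $v'$ reaches A without passing through B. The identity $\lambda w_1=\sum_iw_iM_{i1}$ then forces $w_1>0$.

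In either case $\lambda\,w\cdot z=w\cdot Mz>\kappa\,w\cdot z$, so $\lambda>\kappa$. Together with the preceding subsection, this proves the criterion.

\begin{theorem}\label{t2}
(i) The system is percolating if and only if $r=1$, $P_*=1$, and the rule is tied.

(ii) If $P_*=0$ then $\lambda=\varphi$, and if $P_*>0$ then $\lambda>\kappa$. Hence, for $\kappa\ge1$, the system is nonpercolating if and only if $P_*=0$ and no generator has a frozen path from a root to a non-root endpoint of an active edge. For $\kappa<1$, it is nonpercolating if and only if $\lambda\le1$.

(iii) In all other cases the system is critical.
\end{theorem}

A rule without frozen edges is tied and has $\kappa\ge1$. Bond percolation on it is therefore nonpercolating, critical, or percolating according as $P_*=0$, $0<P_*<1$, or $P_*=1$.

\section{Percolation properties}

Except in Sec.~\ref{site}, we consider bond percolation with $0<p<1$.

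\subsection{SHM network and other fully iterated rules}

In a tree, a single source cannot feed both endpoints of an edge, so $M_{12}=0$. For the SHM network,
\begin{align}
f(P)&=(1-p_G)P+p_GP^3,\nonumber\\
M_{11}&=(1-p_G)(1+m+mP)+p_G\big[m+P+P^2+(m-1)P^3\big],\\
M_{22}&=1-p_G+3p_GP^2 .\nonumber
\end{align}
If $p_G=0$, then $P_n=p$. If $p_G>0$, then $P_n\to0$ geometrically. Condition~(\ref{sum}) holds in both cases, and Theorem~\ref{t1} gives
\begin{equation}
\psi=\begin{cases}\ln(1+m+mp)/\ln(2m+1),&p_G=0,\\[2pt]
\ln(m+1-p_G)/\ln(2m+1),&0<p_G\le1,\end{cases}
\qquad n_\ge(s)\asymp s^{-1/\psi}.
\end{equation}
For $p_G=0$ and $1$, these are the values found in Ref.~\cite{WH} for the mean root cluster. They are now established for the largest cluster, for every $p_G$, and together with the cluster size distribution. For $p_G>0$, the exponent $\tau$ equals the degree exponent $\gamma=1+1/\alpha$ exactly.

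Next consider any rule whose generators are trees without frozen edges. Then $f(P)=\av{P^L}$, where $L$ is the distance between the roots of the generator. If $L=1$ always, then $D_n\le Cn$ and $P_*=p$. The network is small-world and critical for all $p$. Otherwise $P_*=0$, and the root distance is a branching process with mean offspring number $\av L>1$. The network is finite-dimensional and nonpercolating for all $p$. This proves the extension expected in Ref.~\cite{WH} for all such rules.

For a single generator with loops and no frozen edges, we use the theorem of Moore and Shannon~\cite{MS} (see also Ref.~\cite{ABMT}). It states that a nonconstant two-terminal connection probability $f$ is either the identity or has at most one fixed point in $(0,1)$, at which $f'>1$. By Theorem~\ref{t2}, a critical {\it interval} exists only when $f$ is the identity, that is, when the edge AB is the only path between the roots. Such a network is small-world.

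\subsection{Finite-dimensional networks with a critical phase}

The following examples show that these conclusions fail once frozen edges, or random generators with loops, are allowed.

{\it A tree of bounded degree.} Take the rewired SHM generator, and attach a new root to each old root by a frozen edge. The resulting network is a tree of maximum degree $m+1$. It has $b=2m+1$ and $\ell=3$, so its dimension $\ln(2m+1)/\ln3$ equals that of the fractal SHM tree. Here $\kappa=0$, $f(P)=p^2P^3$, $P_*=0$, and $\varphi=mp$. Thus
\begin{equation}
\psi=\frac{\ln\max(mp,1)}{\ln(2m+1)} .
\end{equation}
The tree is critical for $1/m<p<1$, with continuously varying exponents. The frozen edges form $m$-ary subtrees, whose exponential growth is not detected by the relation $N_n\asymp D_n^{d_{\rm f}}$.

{\it Two generators and no frozen edges.} With probability $19/20$ use the diamond, which consists of two parallel paths of length two. With probability $1/20$ use a path of length $21$. The root distance is at least $2^n$, so the network is finite-dimensional. We have
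\begin{equation}
f(P)=\tfrac{19}{20}(2P^2-P^4)+\tfrac1{20}P^{21}.
\end{equation}
Since $f(0.8)>0.82$, we have $P_*\ge0.8$ for $p\ge0.8$. Since $f'(1)=21/20>1$, the sequence $P_n<1$ cannot converge to $1$. The system is therefore critical for all $0.8\le p<1$, although neither generator alone has a critical interval. Here $\psi$ takes only finitely many values, because $f$ and $M$ do not depend on $p$.

{\it All three phases.} Join the roots by three internally disjoint paths. One consists of $100$ active edges. Each of the other two has three edges, in the order active, frozen, active. Then $b=104$, $\kappa=3$, and $d_{\rm f}=\log_2104$. The rule is tied and no frozen edge touches a root, so $P_*$ alone decides the phase. The recursion is
\begin{equation}
1-f(P)=(1-P^{100})(1-pP^2)^2 .
\end{equation}
Four estimates locate the phases.
\begin{itemize}
\item Since $f(P)\le3P^2$, we have $P_*=0$ for $p<1/3$.
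\item At $p=0.85$ we have $f(p)\ge p(2p^2-p^5)>p$. By monotonicity, $P_*\ge0.85$ for $p\ge0.85$.
\item Since $f'(1)=100(1-p)^2$, we have $P_*<1$ for $p<0.9$.
\item For $P\ge p\ge0.97$ we have $1-f(P)\le100(1-p^3)^2(1-P)\le0.77(1-P)$. Hence $P_*=1$ for $p\ge0.97$.
\end{itemize}
As $P_*$ is nondecreasing in $p$, the three phases occur in succession, with transition points
\begin{equation}
1/3\le p_{c1}\le0.85,\qquad 0.9\le p_{c2}\le0.97 .
\end{equation}

In this critical phase $\psi$ is strictly increasing. To see this, write
\[
\big(M(x,y)^{\mathsf T}\big)_i=x\,\av{\#\{e:\text{at least one endpoint fed}\}}_i+(y-x)\,\av{\#\{e:\text{both endpoints fed}\}}_i .
\]
Both counts are at least as large in state 2 as in state 1. The matrix $M$, whose entries are positive here, therefore preserves the cone $0\le x\le y$, and its positive eigenvector lies in this cone. Both counts are nondecreasing in $P$ and $p$, and the first is strictly increasing in $P$ because of the long path. Also, $P_*$ is strictly increasing in the critical phase, because $f$ is strictly increasing in $p$ for $0<P<1$. Raising $p$ thus strictly increases both components of the image of that eigenvector, and hence increases $\lambda$.

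\subsection{Site percolation}\label{site}

By Theorem~\ref{t2}(i), no edge-replacement network has a percolating phase when $r<1$. This was previously found for particular networks~\cite{HSN12,HWN}.

Let $p=1$, and suppose that there are no frozen edges. The system is then critical exactly when $P_*>0$. Suppose that every generator has two edge-disjoint paths between its roots. At $r=1$ we have $f(1)=1$ and $f'(1)=0$, so $f(P)>P$ for some $P\in(0,1)$. This inequality persists for $r$ near $1$, and it gives $P_*\ge P$ because $P_0=1$. Every such network, deterministic or stochastic, therefore has a critical phase $r_c<r<1$ with $r_c<1$.

For a single generator, the only remaining case is that a bridge separates the roots. If the bridge is AB, then $P_*=1$ and the system is critical for all $r<1$. Otherwise the bridge has a non-root endpoint, so $f(P)\le rP$ and the system is nonpercolating for all $r<1$.

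As a check, take the diamond at $r=27/32$, where $P_*=8/9$~\cite{HWN}. Equation~(\ref{M}) gives
\begin{equation}
M=\begin{pmatrix}21/16&2&25/48\\3/8&3&5/8\\27/16&0&29/16\end{pmatrix},
\end{equation}
so $\lambda\approx3.849$ and $\psi\approx0.972$. This agrees with the value reported in Ref.~\cite{HWN}.

\subsection{Subgraphs of the square lattice}\label{Z2}

The critical phases above occur on networks with hubs or with exponentially growing subtrees. We now remove both features by joining two-dimensional blocks through single edges. Blocks of $\mathbb Z^2$ were used in a related way in Ref.~\cite{BPT} to separate different definitions of the percolation threshold.

Fix $d\in(1,2)$. Choose an integer $b\geq2$ so large that $\ell=b^{1/d}$ satisfies $\ell^2>b+1$, and put $a_n=\lceil a\ell^n\rceil$ for a large constant $a$. Let $T_0$ be a single node, its root, at the origin. The graph $T_n$ has its root at the origin, and its core is the lattice rectangle
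\[
Q_n=[0,(b+1)a_n]\times[0,n^2].
\]
For $i=1,\dots,b$, reflect a copy of $T_{n-1}$ in the diagonal and translate it so that its root is at $(ia_n,n^2+1)$. Join this root by one edge to the {\it port} $(ia_n,n^2)$. These copies are the cells of $T_n$.

The height of $T_n$ is at most $H_n=n^2+1+(b+1)a_{n-1}$, with $H_0=0$. Since $\ell^2>b+1$, we can choose $a$ so that $a_n>\max(H_{n-1},4n^2)$ for all $n\ge1$. By induction, the cells do not overlap and $T_n$ has width $(b+1)a_n$. Thus $T_n$ is a subgraph of $\mathbb Z^2$. From $N_n=bN_{n-1}+|Q_n|$, $|Q_n|\asymp n^2\ell^n$, and $\ell<b$, we see that $N_n/b^n$ has a positive limit. Since $D_n\asymp\ell^n$, the dimension is $d_{\rm f}=d$.

We use the following standard facts about bond percolation on $\mathbb Z^2$~\cite{Kesten,Grimmett}.
\begin{itemize}
\item For $p<1/2$, the size of the cluster of a node has an exponential tail.
\item For $p\ge p_0>1/2$, consider the dual edges that cross removed edges. A given dual node lies on a path of such edges of diameter at least $\rho$ with probability at most $Ce^{-c\rho}$.
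\item For $p>1/2$, the corner of a quadrant lies in an infinite cluster of the quadrant with probability $\theta_Q(p)>0$. A boundary node of a half-plane lies in an infinite cluster of the half-plane with probability $\theta_H(p)\ge\theta_Q(p)$.
\end{itemize}
The first fact gives $S_n=O(\ln N_n)$ almost surely for $p<1/2$. From now on let $1/2<p<1$, and measure distances in the maximum norm.

In the quadrant or half-plane, suppose that the cluster of the distinguished node is finite and reaches distance $\rho$. It is then enclosed by a dual path of some diameter $\rho'\ge\rho$, lying within distance $O(\rho')$ of that node. Summing over $\rho'$ shows that the probability of reaching distance $\rho$ is $\theta_Q+O(e^{-c\rho})$ or $\theta_H+O(e^{-c\rho})$, respectively, uniformly for $p\ge p_0$. In particular, $\theta_Q$ and $\theta_H$ are uniform limits of polynomials on $[p_0,1]$. Hence
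\begin{equation}
q(p)=p\,\theta_Q(p)\,\theta_H(p)
\end{equation}
is continuous and strictly increasing on $(1/2,1]$, with $q(1)=1$.

Call a node of $Q_n$ {\it long} if it is connected within $Q_n$ to a node at distance $\rho_n=\lfloor n^2/2\rfloor$. Except with probability $O(e^{-cn^2})$, the removed edges of $Q_n$ produce no dual path of diameter $\rho_n/4$ or more. On this event, for large $n$, all long nodes belong to one cluster. Indeed, two distinct clusters are separated by a dual circuit or by a dual path with both ends on the boundary. If its diameter is below $\rho_n/4$, one of its two sides has diameter below $\rho_n$ and cannot contain the cluster of a long node.

The root and a given port are long independently, since their $\rho_n$-neighborhoods are disjoint. They are therefore connected with probability $\theta_Q\theta_H+O(e^{-cn^2})$. Every node of $Q_n$ is a corner of a square of side $\rho_n$ inside $Q_n$, so it is long with probability at least $\theta_Q$. By the Harris inequality, it is connected to the root with probability at least $\theta_Q^2-o(1)$.

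The size $X_n$ of the root cluster of $T_n$ satisfies
\begin{equation}
X_n=Y_n+\sum_{i=1}^bI_iX_{n-1,i}.
\label{recZ}
\end{equation}
Here $Y_n\le|Q_n|$ counts the nodes of the root cluster in $Q_n$. The variable $I_i$ indicates that the root is connected to port $i$ and that the joining edge is retained. Both are independent of the cells. We have shown that $\av{Y_n}\asymp n^2\ell^n$ and $\av{I_i}=q+O(e^{-cn^2})$. The errors are summable, so iterating the average of Eq.~(\ref{recZ}) gives
\begin{equation}
\av{X_n}\asymp h_n=\sum_{j=0}^n(j+1)^2\ell^j(bq)^{n-j},\qquad
\frac{h_{n+1}}{h_n}\to\Lambda=\max(\ell,bq)\in(1,b).
\end{equation}

Since $|Q_n|\le Ch_n$, the expansion used for Eq.~(\ref{mom}) now gives, inductively in $k\ge2$,
\[
\av{X_n^k}\le[bq+o(1)]\av{X_{n-1}^k}+Ch_n^k .
\]
As $\Lambda^k>bq$, we obtain $\av{X_n^k}\le C_kh_n^k$. This gives property (a) of Lemma~\ref{lem}, and the Paley--Zygmund inequality gives $\Pr(X_n\ge ch_n)\ge c$. Removing one joining edge makes the root cluster of that cell a cluster of $T_n$ that avoids the root of $T_n$. This gives (b) and (c). The lemma yields our last result.

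\begin{theorem}\label{t3}
For every $d\in(1,2)$, the graphs $T_n\subset\mathbb Z^2$ have dimension $d$. Bond percolation on them has $\psi=0$ for $p<1/2$. For every $1/2<p<1$ it is critical, with
\begin{equation}
\psi(p)=\max\Big\{\frac1d,\ 1+\frac{\ln q(p)}{\ln b}\Big\}\quad\text{almost surely},\qquad
n_\ge(s)=s^{-1/\psi(p)+o(1)} .
\end{equation}
The exponent is continuous on $(1/2,1)$, is strictly increasing where $q(p)>b^{1/d-1}$, and tends to $1$ as $p\to1$.
\end{theorem}

For any $p_0>1/2$, taking $b$ large makes the exponent strictly increasing throughout $[p_0,1)$. In these graphs every degree is at most four, and every ball of radius $R$ contains at most $(2R+1)^2$ nodes.

\section{Summary}

We determined the largest-cluster exponent and the cluster size exponent for site--bond percolation on all random edge-replacement networks with two roots. The phase is decided by the limit $P_*$ of a one-variable recursion and by the placement of frozen edges. The SHM network is thereby solved for every rewiring probability, and the dimension criterion of Ref.~\cite{WH} is proved for all tree rules without frozen edges.

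Dimension is not decisive in general. A fractal tree of bounded degree can have a critical phase, and a fractal scale-free network can have all three phases. The square-lattice construction shows that a critical phase with continuously varying exponents requires neither node removal, nor hubs, nor exponential growth at any location or scale. In each example the loss of connectivity per generation is bounded away from zero, yet the root cluster grows faster than the root degree.

Our results have some limits. They concern the cumulative cluster size distribution, not individual values of $n(s)$. When condition~(\ref{sum}) fails, as it can at a marginal fixed point, we obtain the exponents but not their corrections, and $\psi=1$ does not by itself establish a giant component. Theorem~\ref{t2} also relies on each cell having two roots. A criterion for networks whose cells have growing boundaries remains open.

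\end{document}
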